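\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\M}{\mathcal M}
\newcommand{\hB}{\widehat\Box}
\newcommand{\hp}{\widehat p}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Local energy decay near Kerr]{Local energy estimates for rough and for non-decaying perturbations of subextremal Kerr metrics}
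\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two local energy estimates for the wave equation on time-dependent perturbations of a Kerr metric with any $|a|<M$. The first loses no derivatives and needs smallness only in $C^1$. It extends an estimate of Lindblad and Tohaneanu, who assumed $|a|\ll M$ and smallness in $C^{3,\delta}$. The second assumes neither decay in time nor symmetry: for a perturbation of size $\epsilon$ in $C^N$, energy boundedness and nondegenerate local energy decay hold with a loss of $O(\epsilon)$ derivatives. An example shows that some loss is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the equation $\Box_gu=F$ for a time-dependent metric $g$ close to a Kerr metric $g_K$. For $|a|\ll M$, Lindblad and Tohaneanu \cite{LT} proved a local energy estimate when $g-g_K$ is small in $C^{3,\delta}$ and decays like $t^{-1/2}$ near the trapped set. We extend their estimate to all $|a|<M$ and to perturbations that are small only in $C^1$. We then show that, at the cost of an arbitrarily small loss of derivatives, a smooth perturbation does not have to decay in time at all.

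The rest of this section gives the results and the ideas behind them. Section 2 deals with the Kerr geometry and constructs the multipliers. Section 3 contains the pseudodifferential estimates. The estimate without loss is proved in Section 4, and the estimate without decay in Section 5. Section 6 gives the example.

\subsection{Results and history}

\subsubsection{Hypotheses on the metric}
Fix $|a|<M$, $0<\delta\le1$ and $r_-<r_e<r_+$, where $r_\pm=M\pm\sqrt{M^2-a^2}$. We work on $\M=\R_t\times\{x\in\R^3:r=|x|\ge r_e\}$, in the horizon-penetrating coordinates of Section \ref{coords}.

The trapped set $\Gamma\subset T^*\M$ of $g_K$ lies over a compact set of radii in $(r_+,\infty)$. Let $I_{ps}$ be a compact shell in $\{r>r_+\}$ that contains these radii in its interior. Let $0\le\chi(r)\le1$ be smooth, supported in the interior of $I_{ps}$, and equal to $1$ near these radii.

Let $g$ be a smooth metric on $\M$ and set $h^{\alpha\beta}=g^{\alpha\beta}-g_K^{\alpha\beta}$. With $\pa=\pa_{t,x}$, our only quantitative hypothesis is
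\begin{equation}\tag{$H_k$}
\sum_{j\le k}r^j|\pa^jh|\le\epsilon r^{-\delta}.
\end{equation}
It involves no decay in time. The size of $h$ near the trapped set is recorded by
\[
\kappa_0(t)=\|\pa_th(t)\|_{L^\infty(I_{ps})},\qquad
\kappa_1(t)=\sup_{|t'-t|\le1}\|(h,\pa h)(t')\|_{L^\infty(I_{ps})},\qquad
\kappa^2=\kappa_0+\kappa_1^2 .
\]

\subsubsection{The estimates}
On a given time interval, and with $A_j=\{\la r\ra\approx2^j\}$, put
\[
\|u\|_{LE}=\sup_j2^{-j/2}\|u\|_{L^2L^2(A_j)},\quad
\|u\|_{LE^1}=\|\pa u\|_{LE}+\|\la r\ra^{-1}u\|_{LE},\quad
\|F\|_{LE^*}=\sum_j2^{j/2}\|F\|_{L^2L^2(A_j)},
\]
and let $L^2_{ps}=L^2L^2(I_{ps})$.

Call $P=(P_1+P_0\pa_t)\zeta$ \emph{admissible} if $\zeta\in C_0^\infty(\{r>r_e\})$, each $P_j$ is a time-independent classical pseudodifferential operator of order $j$ on $\R^3$, and the principal symbol of $P$ vanishes on $\Gamma$. Fix any finite family of admissible operators and set
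\[
\|u\|_{LE_K^1}=\|(1-\chi)\pa u\|_{LE}+\|r^{-1}u\|_{LE}+\sum_P\|Pu\|_{L^2L^2}.
\]
For small $a$, a suitable family gives the norm used in \cite{TT,LT}.

In both theorems $u$ and the sources are smooth, complex valued and compactly supported in $[t_0,t_1]\times\{r\ge r_e\}$. All norms are taken over $[t_0,t_1]$, and the constants do not depend on $t_0$, $t_1$ or $h$.

\begin{theorem}\label{T1}
Let $|a|<M$, and assume $(H_1)$ with $\epsilon$ sufficiently small. If $\Box_gu=F_1+F_2$, then
\begin{equation}\label{main1}
\|\pa u\|_{L^\infty L^2}^2+\|u\|_{LE^1_K}^2\lesssim\|\kappa\,\pa u\|_{L^2_{ps}}^2+\|\pa u(t_0)\|_{L^2}^2+\|F_1\|_{L^1L^2}^2+\|F_2\|_{LE^*}^2+\sup_t\cW(t),
\end{equation}
where $\cW(t)=-\Re\int_{t_0}^t\!\int\chi F_2\,\overline{\pa_tu}\,dV_g$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute integer $N$ with the following property. Let $|a|<M$. There is $c>0$ such that, if $0<\sigma\le1$ and $(H_N)$ holds with $\epsilon\le c\sigma$, then
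\begin{equation}\label{main2}
\|\pa u\|_{L^\infty L^2}+\|u\|_{LE^1}\le C_\sigma\big(\|\pa u(t_0)\|_{H^\sigma}+\|\Box_gu\|_{L^1H^\sigma}\big).
\end{equation}
\end{theorem}

\begin{prop}\label{T3}
For every $|a|<M$ and every small $\epsilon>0$ there is a spatially compactly supported $h$ satisfying $(H_N)$ for which \eqref{main2} fails with $\sigma=0$.
\end{prop}

\begin{remark}
The main theorem of \cite{LT} assumes $|a|\ll M$, $(H_1)$, $\kappa_1\lesssim\epsilon\la t\ra^{-1/2}$, $\kappa_0\lesssim\epsilon\la t\ra^{-1}$ and $\|h(t)\|_{C^{3,\delta}(I_{ps})}\lesssim\epsilon$. Theorem \ref{T1} keeps only $(H_1)$.

The term $\cW$ vanishes if $F_2=0$ on $I_{ps}$. If $t_1-t_0\ge1$, an integration by parts in time replaces it by $\|\pa_t(\chi F_2)\|_{L^2L^2}^2$. By Gr\"onwall's inequality, \eqref{main1} gives a uniform estimate without loss when $\int\kappa^2dt<\infty$.
\end{remark}

\begin{remark}
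Under the decay rates of \cite{LT}, estimate \eqref{main1} allows the energy to grow like $t^{C\epsilon}$. Without decay it allows $e^{C\epsilon t}$. Theorem \ref{T2} removes this growth in both cases, and its left side does not degenerate at the trapped set. Smallness in $C^1$ cannot replace $(H_N)$ there, since $C^1$-small perturbations can have stable trapping \cite{SRT}.
\end{remark}

\begin{remark}
The paper \cite{LT} also allows a weak null condition in the wave zone in place of $(H_1)$, and away from $I_{ps}$ it keeps the source in a bilinear integral. We do not treat these variants. We do not compute $N$, and we do not prove that the linear dependence of the loss on $\epsilon$ is optimal.
\end{remark}

\subsubsection{Earlier work}
Local energy decay with sharp weights was proved for Schwarzschild in \cite{MMTT} and for slowly rotating Kerr in \cite{TT}. The full range $|a|<M$ was settled in \cite{DRSR}, using the mode stability theorem of \cite{SR}; see \cite{HeK} for a physical space approach. For small $a$, perturbations decaying at an integrable rate near the trapped set were treated in \cite{MTT}, and slower rates in \cite{LT}.

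In the full range, Ma and Szeftel \cite{MaS} prove estimates at the level of second derivatives of $u$. Their perturbations decay, together with two derivatives, at an integrable rate near the trapped set. Hintz \cite{Hi1,Hi2} treats metrics that converge to Kerr at an inverse polynomial rate, at high regularity and with a loss of derivatives. These works allow behaviour at null infinity that $(H_k)$ does not, and they enter the recent stability theorems \cite{Sz,Hi3}. Quasilinear equations for $|a|<M$ are studied in \cite{DHRT}.

The closest results without decay in time are the following.
\begin{itemize}
\item High frequency estimates for \emph{stationary} perturbations are given in \cite{WZ,Dy1}.
\item Holzegel and Kauffman treat small non-decaying \emph{first order} terms with a loss of one derivative, on Schwarzschild \cite{HK1} and, for stationary axisymmetric terms, on Kerr \cite{HK2}.
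\item Shlapentokh-Rothman and Tohaneanu \cite{SRT} prove energy boundedness for \emph{stationary axisymmetric} $C^1$ perturbations.
\end{itemize}
We know of no earlier local energy decay result near Kerr for general non-decaying perturbations of the principal part.

\subsection{Heuristics and outline of the proof}

Near $\Gamma$, the unstable and stable manifolds have defining functions $w_+$ and $w_-$. The flow contracts $w_+$ and expands $w_-$. The multiplier $(w_+^2-w_-^2)/\tau$, in the spirit of \cite{WZ,HV}, controls both. As observed in \cite{LT}, the errors from $h$ are of size $\kappa_1^2$ because the multiplier vanishes on $\Gamma$. We quantize it as a sum of \emph{products} of two operators that vanish on $\Gamma$. Calder\'on's commutator theorem then handles a Lipschitz $h$.

We complete this multiplier to a global one by an escape function construction, as in \cite{MST}, using the horizon as a source, as in \cite{Va}. Bounded frequencies are handled by compactness and mode stability. This proves Theorem \ref{T1}.

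For Theorem \ref{T2} we construct the time-dependent unstable manifold of $g$ and commute with its defining function, following \cite{Dy2,Hi1}. The uncertainty principle then bounds the nondegenerate norm by the degenerate one and the source. Theorem \ref{T1} bounds the degenerate norm by $\sqrt\epsilon$ times the nondegenerate one. This way of closing the estimate comes from \cite{HK1}, and in our version it costs two derivatives.

To reduce the loss, we add a term $z\chi\pa_t$ with $z\in\mathbb C$. The estimate with loss holds on a fixed disc around $z=0$. An estimate without loss holds on a smaller disc at distance $O(\epsilon)$ from $0$. The three circles theorem then gives a loss of $O(\epsilon)$ at $z=0$. This resembles the use of the maximum principle for resolvent bounds in \cite{Bu}.

\section{The Kerr background}

Throughout, $\psi$ is a smooth nonincreasing function that equals $1$ on $(-\infty,\frac12]$, is positive on $(-\infty,1)$ and vanishes on $[1,\infty)$. We write $\{p,s\}=H_ps=\pa_\xi p\cdot\pa_xs-\pa_xp\cdot\pa_\xi s$, and $\la\cdot,\cdot\ra$ for the inner product of $L^2(dt\,dx)$.

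\subsection{Coordinates}\label{coords}
Let $(v_+,r,\theta,\phi_+)$ be the ingoing Kerr coordinates, with dual variables $(\tau,\xi_+,\Theta,\Phi)$. Put $\Delta=r^2-2Mr+a^2$ and $\rho^2=r^2+a^2\cos^2\theta$. The symbol $p_g=g^{\alpha\beta}\xi_\alpha\xi_\beta$ of the Kerr metric is $p_K=\rho^{-2}G$, where
\[
G=\Delta\xi_+^2+2A\xi_++\Lambda,\qquad A=(r^2+a^2)\tau+a\Phi,\qquad\Lambda=\Theta^2+\Big(a\tau\sin\theta+\frac\Phi{\sin\theta}\Big)^2 .
\]
Note that
\begin{equation}\label{AL}
|A-\rho^2\tau|\le|a|\sqrt\Lambda .
\end{equation}

We obtain $t$ and $\phi$ by adding smooth functions of $r$ to $v_+$ and $\phi_+$. They are chosen so that the slices $t=\mathrm{const}$ are spacelike, and so that $t,\phi$ are the Boyer--Lindquist coordinates for large $r$. The point $x$ has spherical coordinates $(r,\theta,\phi)$, and $\xi=(\tau,\xi')$ is dual to $(t,x)$. We also write
\[
\hB_g=\sqrt{|g|}\,\Box_g=\pa_\alpha\widehat g^{\alpha\beta}\pa_\beta,\qquad\hp_g=\sqrt{|g|}\,p_g .
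\]

Let $\Sigma_g^+=\{\tau=\lambda_g(t,x,\xi')\}$ be the half of the characteristic set given by the larger root. There $H_{p_g}t<0$, and $\xi(T)>0$ for future timelike $T$. We parametrize $\Sigma_g^+$ by $(t,x,\xi')$ and let $V_g=H_{p_g}/H_{p_g}t$ be the future directed null geodesic flow. It descends to $\R\times\cS$, where $\cS$ is the cosphere bundle of $\{r\ge r_e\}$.

On spatially compact sets, $(H_k)$ gives $V_g-V_K=O(\epsilon)$ in $C^{k-1}$. We regard time-independent functions on $\Sigma_K^+$ as functions of $(x,\xi')$, and time-invariant conic sets as subsets of $\cS$. We write $\Gamma^+=\Gamma\cap\Sigma_K^+$, so that $\Gamma=\Gamma^+\cup(-\Gamma^+)$.

\subsection{Null geodesics}
The following facts are known, see \cite{Dy1}. We include the short proof.

\begin{lemma}\label{dyn}
\begin{enumerate}
\item[(a)] Let $L=\{r=r_+,\ \tau=\Lambda=0\}\subset\cS$ and $\varrho=(\Lambda+\tau^2)/\xi_+^2$. For small $\varrho_0$, the set $\{\varrho\le\varrho_0\}$ is a small neighborhood of $L$, on which $V_K|\xi_+|\le-c|\xi_+|$ and $V_K\varrho\ge c\varrho$.
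\item[(b)] $\Gamma^+$ is a compact submanifold of $\cS\cap\{r>r_+\}$, and $\tau>0$ on it. In a conic neighborhood of $\Gamma^+$ in $T^*\M$ there are time-independent functions $w_\pm$ and $\nu>0$, homogeneous of degree one, with
\[
H_Gw_\pm=\pm2\nu w_\pm,\qquad\{w_+,w_-\}=-2\nu .
\]
The functions $w_+,w_-,G$ define $\Gamma^+$ and have independent differentials on it.
\item[(c)] A trajectory outside $L\cup\Gamma^+$ tends in the past to $L$, to $\Gamma^+$ or to $r=\infty$. In the future it reaches $r=r_e$, or tends to $\Gamma^+$ or to $r=\infty$. It does not tend to $\Gamma^+$ in both directions. If a point near $\Gamma^+$ tends to $\Gamma^+$ in the past, then $w_+=0$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let a dot denote $-\frac12H_G$, which is a positive multiple of $V_K$. The quantities $\tau,\Phi,\Lambda$ are conserved, and on $\Sigma_K^+$
\[
\dot r=-(\Delta\xi_++A),\qquad\dot r^2=A^2-\Delta\Lambda,\qquad\dot\xi_+=(r-M)\xi_+^2+2r\tau\xi_+ .
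\]
The time orientation gives $\xi_+\le0$ everywhere, $A>0$ for $r>r_+$, and $\dot r<0$ for $r<r_+$. On $r=r_+$ we have $\dot r=-A\le0$. Equality forces $\Lambda=0$ and then $\tau=0$ by \eqref{AL}, so it holds only on $L$. The equation $G=0$ gives $|\Delta|\lesssim r^2\sqrt\varrho$ when $\varrho$ is small. Part (a) now follows from the formula for $\dot\xi_+$.

For $r>r_+$ put $W=A^2/\Delta$, so that $\dot r^2=\Delta(W-\Lambda)$ and $\Gamma^+=\{\dot r=\pa_rW=0\}$. At a critical point of $W$ with $A>0$ one computes
\[
A=\frac{2r\Delta\tau}{r-M},\qquad\Delta\,\pa_r^2W=\frac{8r\tau^2}{(r-M)^2}\big(r(r-M)^2-M\Delta\big).
\]
Hence $\tau>0$ and $\pa_r^2W>0$. On the interval $\{r>r_+,\ A>0\}$, $W$ therefore has at most one critical point $r_0(\tau,\Phi)$, a nondegenerate minimum with value $W_0(\tau,\Phi)$. On $\Gamma^+$ we have $\Lambda=W_0$, and \eqref{AL} becomes $|2r\Delta-(r-M)\rho^2|\le2|a|r\sqrt\Delta$. This fails near $r_+$ and near infinity, so $\Gamma^+$ is compact.

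Near $\Gamma^+$ set
\[
Y=\operatorname{sgn}(r-r_0)\sqrt{W-W_0},\qquad w_\pm=-\Delta^{-1/2}(\Delta\xi_++A)\mp Y,\qquad\nu=\sqrt\Delta\,\pa_rY>0 .
\]
Then $G=w_+w_-+\Lambda-W_0$, and $\Lambda-W_0$ Poisson commutes with $w_\pm$. The two identities in (b) follow. They also give the independence of the differentials, because $dG\ne0$.

For (c), $W$ has no local maximum, so $r$ has at most one turning point and hence a limit in each direction. A finite limit larger than $r_+$ forces convergence to $\Gamma^+$. The limit $r_+$ forces convergence to $L$, which by (a) can happen only in the past.

If the trajectory tends to $\Gamma^+$ in one direction, then $\Lambda=W_0$ and $r$ is strictly monotone. So it cannot tend to $\Gamma^+$ in the other. Near $\Gamma^+$, the equality $\Lambda=W_0$ gives $w_+w_-=0$. Points with $w_-=0$ tend to $\Gamma^+$ in the future, which proves the last claim.
\end{proof}

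We use three published results, each valid for all $|a|<M$.
\begin{enumerate}
\item[(K1)] \cite[\S3.2]{Dy1}. For every $\mu>0$, the differential of the time $t$ flow on $\Gamma^+$ has norm at most $C_\mu e^{\mu|t|}$.
\item[(K2)] \cite[Theorems 3.1, 3.2]{DRSR}. If $\Box_{g_K}u=0$ for $t\ge t_*$, with smooth compactly supported data, then for all $j\ge1$ and all $R$ we have $\pa^ju\in L^\infty L^2$ and $u\in H^j(\{t\ge t_*,\ r\le R\})$. This is stated for $r\ge r_+$, and extends to $r\ge r_e$ by the usual red-shift and interior energy estimates. We use it only to know that certain norms are finite.
\item[(K3)] \cite[Theorem 1.6]{SR}. For real $\omega\ne0$, a separated solution $e^{i\omega t}e^{im\phi}S(\theta)\mathsf v(r)$ vanishes if it is smooth at the future event horizon and outgoing at infinity. Outgoing means $\mathsf v\sim\mathrm{const}\cdot r^{-1}e^{-i\omega r^*}$, where $dr^*=(r^2+a^2)\Delta^{-1}dr$.
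\end{enumerate}

\subsection{Construction of the multipliers}

\begin{lemma}\label{mono}
Let $k>0$. Let $\cC\subset\cS\cap\{r>r_e\}$ be a compact set whose points tend in the past to $L$ or to $r=\infty$. There are finitely many smooth time-independent functions $b_j(x,\xi')$, homogeneous of degree $k/2$ and vanishing near $\Gamma^+$ and near $r=r_e$, such that $s=\sum b_j^2$ is positive on $\cC$ and
\[
-V_gs\ge c\,r^{-1-\delta/2}s
\]
whenever $(H_1)$ holds with $\epsilon$ small. All $b_j$ have compact spatial support, except the function $b_\infty$ defined below. It is omitted if every point of $\cC$ tends to $L$.
\end{lemma}

\begin{proof}
Put $b_L=|\xi_+|^{k/2}\psi(\varrho/\varrho_0)$. By Lemma \ref{dyn}(a), $V_K$ strictly decreases $|\xi_+|$ on the support of $b_L$, and strictly increases $\varrho$ where $\psi'\ne0$. Both properties persist for $V_g$. So $-V_gb_L^2\ge cb_L^2$.

Let $\mathsf c=-x\cdot\xi'/(r|\xi'|)$. For large $r$,
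\[
V_gr=\mathsf c+O(r^{-\delta}),\qquad V_g\mathsf c=\frac{1-\mathsf c^2}r+O(r^{-1-\delta}),\qquad V_g\log|\xi'|=O(r^{-1-\delta}).
\]
For large $R$ the function
\[
b_\infty=|\xi'|^{k/2}e^{-r^{-\delta/2}}\big(1-\psi(r/R)\big)\psi(2+2\mathsf c)
\]
therefore satisfies $-V_gb_\infty^2\ge cr^{-1-\delta/2}b_\infty^2$.

Let $O=\{b_L^2+b_\infty^2>0\}$. Every point of $\cC\setminus O$ flows backwards into $O$, in some time $S$. Around this segment take flow box coordinates $(\varsigma,\mathsf z)$ centered at the point, with $V_K=\pa_\varsigma$. Put
\[
b=|\xi'|^{k/2}e^{-C\varsigma}\psi_1(\varsigma)\,\psi\big((\varsigma+|\mathsf z|^2/\iota)/\iota\big),
\]
where $\iota$ is small and $\psi_1$ rises from $0$ to $1$ near $\varsigma=-S$. For small $\epsilon$ we have $V_g(\varsigma+|\mathsf z|^2/\iota)>0$. So for large $C$ we get $-V_gb^2\ge b^2$, except where $\psi_1'\ne0$, and that part of the support lies in a compact subset of $O$. Cover $\cC\setminus O$ by finitely many sets $\{b>0\}$, and add large multiples of $b_L^2$ and $b_\infty^2$.
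\end{proof}

Let $T=-\nabla t$, computed with $g_K$. For large $R$ put $f=(1-\psi(r/R))(1-r^{-1/2})$ and $\xi_r=\xi(\pa_r)$.

\begin{lemma}\label{escape}
There is a time-independent function $s$ on $\Sigma_K^+$, homogeneous of degree one, with $V_Ks<0$ off $\Gamma^+$ and with the following form:
\begin{enumerate}
\item[(i)] $s=C_2\tau+(w_+^2-w_-^2)/\tau$ near $\Gamma^+$;
\item[(ii)] $s=C_2\tau+C_1f\xi_r$ for large $r$;
\item[(iii)] $s=\eta e^{kr}\xi(T)$ near $r=r_e$.
\end{enumerate}
Here $\eta,C_1>0$, and $k$ and $C_2/C_1$ may be taken as large as we like.
\end{lemma}

\begin{proof}
On $\Sigma_K^+$ and for large $r$,
\[
\tfrac12H_{p_K}(f\xi_r)=f'g_K^{rr}\xi_r^2+f\big(r^{-1}(|\xi'|^2-\xi_r^2)+O(r^{-2})|\xi|^2\big),\qquad f'\ge\tfrac12r^{-3/2}f .
\]
So for large $R$ we have $V_K(f\xi_r)\le0$ everywhere, with strict inequality for $r\ge R$. Fix $r_e<r_1<r_2<r_+$, and let
\[
O=\{r<r_1\}\cup\{r>R\}\cup\{\varrho<\varrho_0/2\}.
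\]

Start with a cutoff times $(w_+^2-w_-^2)/\tau$. By Lemma \ref{dyn}(b) this is strictly decreasing on a punctured neighborhood of $\Gamma^+$. By Lemma \ref{dyn}(c), every point outside $O\cup\Gamma^+$ flows into $O$ in at least one time direction. In a thin conic flow box around this segment, there is a compactly supported function that is strictly decreasing at the point and nonincreasing outside $O$. Add large multiples of finitely many of these. We obtain a compactly supported $s_1$, unchanged near $\Gamma^+$, with $V_Ks_1<0$ outside $O\cup\Gamma^+$.

Take $b_L$ of degree $\frac12$. For large $C_1$, the function $s_2=s_1+C_1(b_L^2+f\xi_r)$ satisfies $V_Ks_2<0$ on $\{r\ge r_1\}\setminus\Gamma^+$.

Next we make it positive on $\{r_1\le r\le r_2\}$. The points of this shell that do not tend to $L$ in the past form a compact set. They come from $\Gamma^+$ or from infinity, so $\tau>0$ on this set. For large $C_2$, the compact set $\cC=\{r_1\le r\le r_2,\ s_2+C_2\tau\le0\}$ therefore contains only points that tend to $L$. Adding to $s_2+C_2\tau$ a large multiple of the function given by Lemma \ref{mono}, we get a function $s_3$ that is positive on the shell. It is still strictly decreasing on $\{r\ge r_1\}\setminus\Gamma^+$.

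Finally let $s=\psi_1(r)s_3+\eta\psi_2(r)e^{kr}\xi(T)$. Here $\psi_1$ increases from $0$ to $1$ on $[r_1,r_2]$, while $\psi_2$ equals $1$ for $r\le r_2$ and is supported in $r<r_+$. Since $V_Kr<0$ for $r<r_+$, the first term is nonincreasing everywhere. For large $k$, the second is strictly decreasing on $r\le r_2$. Now take $\eta$ small.
\end{proof}

\subsection{Bounded frequencies}
Let $P_\omega=e^{-i\omega t}\hB_{g_K}e^{i\omega t}$, acting on functions of $x$. Fix $r_3>r_+$ below $I_{ps}$, and fix a large $R_1$. Define
\[
N_\omega(v)=\|v\|_{H^{1/2}(r<R_1)}+\|v\|_{H^1(r<r_3)}+\|r^{-2}v\|_{L^2}+\|r^{\delta/4-3/2}(\pa_r+i\omega)(rv)\|_{L^2(r>R_1)} .
\]

\begin{lemma}\label{low}
For all $\eta,\omega_0>0$ there is $n$ such that, for real $|\omega|\le\omega_0$,
\[
\|v\|_{L^2(r<R_1)}\le\eta N_\omega(v)+n\|P_\omega v\|_{H^{-1}(r_e<r<n)} .
\]
\end{lemma}

\begin{proof}
If not, there are $\omega_n\to\omega$ and $v_n$ with $\|v_n\|_{L^2(r<R_1)}=1$, with $N_{\omega_n}(v_n)\le1/\eta$, and with $P_{\omega_n}v_n\to0$ in distributions. By Rellich's theorem, a subsequence converges weakly to some $v\ne0$ with $N_\omega(v)<\infty$ and $P_\omega v=0$.

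Since $\omega$ is real, the spheroidal harmonics form an orthonormal basis, and we may assume that $v$ is separated. In ingoing coordinates its radial part solves
\[
(\Delta\mathsf v')'+2iA\mathsf v'+iA'\mathsf v-\Lambda\mathsf v=0,\qquad A=(r^2+a^2)\omega+am,
\]
where $\Lambda$ is now a real eigenvalue. The exponents at $r_+$ are $0$ and $-2iA(r_+)/\Delta'(r_+)$. The second solution is oscillatory or logarithmic, and is not in $H^1$. So $\mathsf v$ is the analytic solution on both sides of $r_+$, and it is determined by $\mathsf v(r_+)$.

If $\omega\ne0$, the Boyer--Lindquist radial solutions behave like $r^{-1}e^{\pm i\omega r^*}$ at infinity. The last term of $N_\omega$ excludes the incoming one. Hence $v=0$ by (K3).

If $\omega=0$, then $\Lambda=\ell(\ell+1)$, and the same term excludes the behaviour $r^\ell$. So $\mathsf v=O(r^{-\ell-1})$. Multiply the equation by $\overline{\mathsf v}$ and integrate over $(r_+,\infty)$. The imaginary part gives $am|\mathsf v(r_+)|^2=0$, so $\mathsf v=0$ if $am\ne0$. If $am=0$, the real part gives $\mathsf v'=0$, so again $\mathsf v=0$. In all cases we have a contradiction.
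\end{proof}

\section{Pseudodifferential operators and commutators}

We use the Weyl quantization $e\mapsto e^w$ on $\R^4$, with symbol estimates that are uniform in $t$. Homogeneous symbols are cut off near $\xi=0$. We use the Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho}. In particular, if $e\in S^2$ is nonnegative, then $e^w\ge-C$. Norms in this section are taken over all $t\in\R$.

Choose time-independent real symbols $d_j$, homogeneous of degree $0$, whose common zero set is $\Gamma$. We take them to include $w_\pm/|\xi|$ and $G/|\xi|^2$ near $\Gamma^+$, and the reflections of these near $-\Gamma^+$. Define
\[
\|u\|_Z=\sum_j\|d_j^w\chi u\|_{H^1(\R^4)}+\|(1-\chi)\pa u\|_{LE}+\|r^{-1}u\|_{LE} .
\]
Then $\|u\|_{LE^1}\approx\|u\|_Z+\|\pa u\|_{L^2_{ps}}$.

\begin{lemma}\label{Zlem}
Let $\zeta\in C_0^\infty(\{r>r_e\})$.
\begin{enumerate}
\item[(i)] If $e$ is time-independent, homogeneous of degree one and vanishes on $\Gamma$, then $\|e^w\zeta u\|_{L^2}\lesssim\|u\|_Z$. Moreover $\|u\|_{LE_K^1}\lesssim\|u\|_Z$.
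\item[(ii)] Let $k\in\{1,2\}$. Let $e\in S^k$ be real, with $e\gtrsim|\xi|^k$ for large $\xi$ in a conic neighborhood of $\Gamma$. If $U=\vartheta(t)\zeta u$, with $\vartheta$ in a bounded subset of $C_b^\infty(\R)$, then
\[
c\|U\|_{H^{k/2}}^2\le\la e^wU,U\ra+C\|u\|_Z^2 .
\]
\item[(iii)] $\|\zeta u\|_{H^{1/2}(\R^4)}\lesssim\|u\|_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Taylor's formula, $e=\sum c_jd_j$ with $c_j\in S^1$. This gives the first claim in (i). For an admissible $P$, let $\Pi(D)$ be an order zero multiplier supported in $|\tau|\lesssim|\xi'|$ and equal to $1$ near $\Gamma$ at high frequency. Then $(P_1+P_0\pa_t)\Pi$ is a spacetime pseudodifferential operator, and the first claim applies to it. It also bounds $\|(1-\Pi)\zeta u\|_{H^1}$, which controls the remaining part of $Pu$.

For (ii), apply G\aa rding's inequality to $e+C|\xi|^k\sum d_j^2\gtrsim|\xi|^k$, and use (i).

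For (iii), cut off $w_\pm$ near $\Gamma^+$. Extend $w_+$ to an even symbol and $w_-$ to an odd one. Then $e=-\{w_+,w_-\}$ satisfies the hypothesis of (ii) with $k=1$. It is the principal symbol of a commutator, so
\[
\la e^wU,U\ra\lesssim\|w_+^wU\|\,\|w_-^wU\|+\|U\|^2\lesssim\|u\|_Z^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lip}
Let $b$ be a real, odd, time-independent symbol, homogeneous of degree one. Suppose it has compact spatial support in $r>r_e$ and equals $(w_+^2-w_-^2)/\tau$ near $\Gamma^+$. There is a symmetric, properly supported operator $B$ with Weyl symbol $b$ modulo $S^{-1}$ such that, under $(H_1)$,
\[
\big|\Im\la(\hB_g-\hB_{g_K})u,Bu\ra\big|\lesssim\big(\|\kappa_1\pa u\|_{L^2_{ps}}+\epsilon\|u\|_Z\big)\|u\|_Z .
\]
\end{lemma}

\begin{proof}
By a partition of unity, $b$ is a finite sum of products $2b_0b_1$, where $b_j$ is real, has degree $j$ and vanishes on $\Gamma$. Near $\Gamma^+$ we use $(w_+-w_-)/\tau$ and $w_++w_-$. Let $B_j$ be $b_j^w$ with its kernel cut off symmetrically to a small neighborhood of the diagonal. Put $B=\sum(B_0B_1+B_1B_0)$. It has the required symbol.

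Let $\widehat h=\widehat g-\widehat g_K$. We integrate by parts once and use the symmetry of $B$ and of $\widehat h^{\alpha\beta}$. The quantity to be estimated is then at most
\begin{equation}\label{two}
|\la\widehat h^{\alpha\beta}\pa_\beta u,[\pa_\alpha,B]u\ra|+|\la[B,\widehat h^{\alpha\beta}]\pa_\beta u,\pa_\alpha u\ra| .
\end{equation}
The symbol $\pa_\alpha b$ vanishes on $\Gamma$, so Lemma \ref{Zlem}(i) handles the first term.

For the second we use the Calder\'on--Coifman--Meyer estimate \cite[\S3.6, \S4.1]{Ta}:
\[
\|[P,k]v\|_{L^2}\lesssim\|k\|_{\mathrm{Lip}}\|v\|_{L^2}\qquad\text{for }P\in OPS^1_{1,0}.
\]
We apply it to $B_1$ and to $\pa B_0$. Split $\widehat h=\chi\widehat h+(1-\chi)\widehat h$, and split the first piece further by a partition of unity in $t$ with supports of length $\frac12$. Since the kernels are supported near the diagonal, summing the pieces gives
\[
\|[B_1,\widehat h]\pa u\|_{L^2}+\|[B_0,\widehat h]\pa u\|_{H^1}\lesssim\|\kappa_1\pa u\|_{L^2_{ps}}+\epsilon\|u\|_Z .
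\]
Now write $[B_0B_1,\widehat h]=B_0[B_1,\widehat h]+[B_0,\widehat h]B_1$. The corresponding part of \eqref{two} is at most
\[
\|[B_1,\widehat h]\pa u\|_{L^2}\|B_0\pa u\|_{L^2}+\|[B_0,\widehat h]\pa u\|_{H^1}\|B_1\pa u\|_{H^{-1}} .
\]
By Lemma \ref{Zlem}(i), $\|B_0\pa u\|_{L^2}+\|B_1\pa u\|_{H^{-1}}\lesssim\|u\|_Z$. The term $B_1B_0$ is the adjoint and is treated in the same way.
\end{proof}

\section{The estimate without loss of derivatives}

In this section we assume $(H_1)$. Let $\mathbb T$ be the energy-momentum tensor. For a vector field $X$ and a function $q$,
\begin{equation}\label{div}
-\Re\int\Box_gu\,\overline{(Xu+qu)}\,dV_g=\int Q[g,X,q]\,dV_g+\text{boundary terms},
\end{equation}
where
\[
Q[g,X,q]=\mathbb T_{\alpha\beta}\nabla^\alpha X^\beta+q\,\pa^\alpha u\,\pa_\alpha\overline u-\tfrac12(\Box_gq)|u|^2 .
\]
The boundary terms are the final energy minus the initial energy, plus the flux through $r=r_e$. This flux is nonnegative if $X$ is future timelike and $q=0$ there.

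\subsection{The asymptotically flat region}
For large $R$, let $g_{\rm ext}$ be a metric on $\R^{1+3}$ that equals $g$ for $r\ge R/2$. We obtain it by cutting off to the Minkowski metric for $r\le R/4$. Part (a) of the next lemma is standard, see \cite{MS}. Part (b) is an $r^p$ estimate as in \cite{DR}.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(a)] If $R$ is large, then on $\R^{1+3}$
\[
\|\pa u\|_{L^\infty L^2}+\|u\|_{LE^1}\lesssim\|\pa u(t_0)\|_{L^2}+\|\Box_{g_{\rm ext}}u\|_{L^1L^2+LE^*}.
\]
\item[(b)] If $u=0$ for $t\le t_0$, and $\Box_gu=0$ for $r\ge R/2$, then
\[
\|\pa u\|_{L^\infty L^2(r\ge R)}+\|u\|_{LE^1(r\ge R)}\lesssim\|u\|_{H^1(R/2\le r\le R)},
\]
\[
\|r^{\delta/4-3/2}(\pa_t+\pa_r)(ru)\|_{L^2(r\ge R)}\lesssim\|u\|_{LE^1(r\ge R/2)}+\|\pa u\|_{L^\infty L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde u=ru$, $X=\mathsf f(r)(\pa_r+\varsigma\pa_t)$ and $q=\mathsf f/r$, with $\varsigma\in\{0,1\}$. For the Minkowski metric, the bulk term in \eqref{div} can be written as
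\[
\frac{\mathsf f'}{2r^2}\big(|\tilde u_t|^2+|\tilde u_r|^2+2\varsigma\Re\tilde u_t\overline{\tilde u_r}\big)+\Big(\frac{\mathsf f}r-\frac{\mathsf f'}2\Big)|\slashed\nabla u|^2 .
\]
The corresponding energy is nonnegative if $\varsigma=1$ and $\mathsf f\ge0$. Suppose $|\mathsf f|+r|\mathsf f'|\lesssim r^l$. Replacing Minkowski by $g_{\rm ext}$ changes the bulk term by $O(r^{l-1-\delta})(|\pa u|^2+r^{-2}|u|^2)$. It changes the energy density by $r$ times as much. Both errors are supported in $r\ge R/4$.

For (a), take $\varsigma=0$ and $\mathsf f=r/(r+2^j)$, and add a large multiple of $\pa_t$. By Hardy's inequality on $(0,2^j)$, the bulk term controls the $LE^1$ norm on $r\le2^j$. The errors are $O(R^{-\delta/2})$ times the square of the left side, and are absorbed.

The first bound in (b) is (a) applied to $(1-\psi(r/R))u$. For the second, take $\varsigma=1$ and $\mathsf f=(1-\psi(r/R))r^{\delta/2}$.
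\end{proof}

\subsection{A global estimate}
Let $\|F\|_{\ell^1L^2}=\sum_n\|F\|_{L^2(n\le t\le n+1)}$. Norms in this subsection are taken over all $t\in\R$.

\begin{prop}\label{glob}
Fix $R_0$. Let $h$ have compact support in $\M$ and satisfy $(H_1)$ with $\epsilon$ small. Let $u=0$ for $t\le t_0$, and let $\Box_gu=F=F_1+F_2$. Assume that the $F_j$ are compactly supported in $\{r\le R_0\}$ and smooth apart from finitely many jumps in time. Put
\[
\cY=\|\pa u\|_{L^\infty L^2}+\|u\|_Z,\qquad\cR=\|\kappa\pa u\|_{L^2_{ps}}^2+\|F_1\|_{\ell^1L^2}^2+\|F_2\|_{L^2}^2+\sup_t\cW(t).
\]
Then
\begin{equation}\label{YR}
\cY^2\lesssim\cR,\qquad\sup_t|\cW(t)|\lesssim\cY^2+\|\kappa\pa u\|_{L^2_{ps}}^2+\|F_1\|_{\ell^1L^2}^2 .
\end{equation}
The constants and the smallness of $\epsilon$ depend on the supports only through $R_0$.
\end{prop}

\begin{proof}
For large $t$, $u$ is a smooth solution of the homogeneous Kerr equation. By (K2) and Lemma \ref{ext}(b), all the norms below are finite.

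\emph{Step 1: high frequencies.} Take $s$ from Lemma \ref{escape}. Choose a stationary vector field $X$ that equals $\eta e^{kr}T$ near $r_e$, equals $C_2\pa_t$ on $I_{ps}$, and equals $C_2\pa_t+C_1f\pa_r$ for $r\ge R/2$. Let $q=C_1f/r$. The function $b=s-\xi(X)$ on $\Sigma_K^+$ extends to a symbol as in Lemma \ref{lip}. Let $B$ be the corresponding operator.

We add \eqref{div} to $-\Im\la\hB_gu,Bu\ra$. The flux through $r=r_e$ is nonnegative. The energy in $r\ge R/2$ is nonnegative by Hardy's inequality, since $C_2/C_1$ is large. The energy in $r\le R/2$ tends to zero along a sequence of times. So the boundary terms can be dropped.

On $I_{ps}$, the difference between the bulk terms for $g$ and for $g_K$ is $O(\kappa_0)|\pa u|^2$, because $X=C_2\pa_t$ and $q=0$ there. Elsewhere it is $O(\epsilon r^{-1-\delta})(|\pa u|^2+r^{-2}|u|^2)$. The terms with $F_1$ are $O(\|F_1\|_{\ell^1L^2}\cY)$. The terms with $F_2$ equal $C_2\cW(\infty)+O(\|F_2\|_{L^2}\|u\|_Z)$, by Lemma \ref{Zlem}(i). Using Lemma \ref{lip} and the Weyl calculus, we obtain for some fixed $R_1$, with $\hp=\hp_{g_K}$,
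\begin{equation}\label{comm}
\int Q[g_K,X,q]\,dV_{g_K}+\tfrac12\la(H_{\hp}b)^wu,u\ra\le C\big(\cR+\cR^{1/2}\cY+\epsilon\cY^2+\|u\|_{L^2(r\le R_1)}^2\big).
\end{equation}

We now bound the left side from below. Near $r_e$, the form $Q[g_K,X,q]$ is positive definite in $\pa u$, because $\nabla r$ is future timelike and $k$ is large. For large $r$ it is $\gtrsim r^{-3/2}|\pa u|^2+r^{-7/2}|u|^2$.

The principal symbol $e$ of the left side of \eqref{comm} is even. On $\Sigma_K^+$ it equals $\frac12H_{\hp}s$, so it is positive on the characteristic set off $\Gamma$. Since $\hp=r^{-2}G$, Lemma \ref{dyn}(b) gives near $\Gamma^+$
\[
e=\frac{2\nu}{r^2\tau}(w_+^2+w_-^2)+O\big((|w_+|+|w_-|)|G|/|\xi|\big).
\]
Consequently, on spatially compact sets and for large $C$,
\begin{equation}\label{pos}
e+C\hp^2/|\xi|^2\gtrsim|\xi|^2\textstyle\sum d_j^2 .
\end{equation}

Choose $\zeta\in C_0^\infty(\{r>r_e\})$, with $0\le\zeta\le1$, equal to $1$ on $I_{ps}$, near the support of $B$, and wherever $Q$ is not coercive. We use the pointwise positivity for $(1-\zeta^2)Q$. For the rest we apply the Fefferman--Phong inequality, with \eqref{pos}, to $\zeta u$. The term added in \eqref{pos} costs
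\[
\|\hB_{g_K}\zeta u\|_{H^{-1}}^2+\|\zeta u\|_{L^2}^2\lesssim\|F\|_{L^2}^2+\|\kappa\pa u\|_{L^2_{ps}}^2+\epsilon^2\cY^2+\|u\|_{L^2(r\le R_1)}^2 .
\]
This controls the $Z$ norm on any fixed bounded region. Lemma \ref{ext}(b) controls the rest. After enlarging $R_1$,
\begin{equation}\label{hf}
\|u\|_Z^2\lesssim\cR+\cR^{1/2}\cY+\epsilon\cY^2+\|u\|_{L^2(r\le R_1)}^2 .
\end{equation}

\emph{Step 2: the energy.} Let $E_\chi(t)$ be the energy of the multiplier $\chi\pa_t$. The support of $\chi'$ avoids the trapped radii, so \eqref{div} gives
\begin{equation}\label{Echi}
|E_\chi(t)-\cW(t)|\lesssim\|u\|_Z^2+\|\kappa\pa u\|_{L^2_{ps}}^2+\|F_1\|_{\ell^1L^2}\cY .
\end{equation}
This proves the second bound in \eqref{YR}.

For $g_K$, the density of $E_\chi$ has symbol $-\frac12\tau H_{\hp}t$ on $\Gamma$. This is positive by Lemma \ref{dyn}(b). Let $\vartheta$ be a bump function supported in $[t'-1,t']$. We use Lemma \ref{Zlem}(ii) near $I_{ps}$, the $Z$ norm on the rest of a bounded region, and Lemma \ref{ext}(b) for large $r$. This gives
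\[
c\int\vartheta^2\|\pa u(t)\|_{L^2}^2\,dt\le\int\vartheta^2E_\chi\,dt+C\|u\|_Z^2+C\epsilon\cY^2 .
\]
By the energy estimate on a unit time interval, $\|\pa u(t')\|_{L^2}^2$ is bounded by a multiple of the left side plus $\|F\|_{L^2}^2$. Combining this with \eqref{Echi} and \eqref{hf}, we get for small $\epsilon$
\begin{equation}\label{cond}
\cY^2\lesssim\cR+\|u\|_{L^2(r\le R_1)}^2 .
\end{equation}

\emph{Step 3: bounded frequencies.} Let $\widehat u(\omega)$ be the Fourier transform of $u$ in time. Lemmas \ref{Zlem}(iii) and \ref{ext}(b) give
\[
\int_{|\omega|>\omega_0}\|\widehat u\|_{L^2(r\le R_1)}^2\,d\omega\lesssim\omega_0^{-1}\cY^2,\qquad\int N_\omega(\widehat u)^2\,d\omega\lesssim\cY^2 .
\]
For $|\omega|\le\omega_0$ we apply Lemma \ref{low} and the equation $\hB_{g_K}u=\sqrt{|g|}F-\pa_\alpha(\widehat h^{\alpha\beta}\pa_\beta u)$. By Plancherel's theorem,
\[
\|u\|_{L^2(r\le R_1)}^2\le C(\eta^2+\omega_0^{-1})\cY^2+C_{\eta,\omega_0}(\cR+\epsilon^2\cY^2).
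\]
Choose first $\eta$ and $\omega_0$, and then $\epsilon$. The $\cY^2$ terms are then absorbed in \eqref{cond}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{reduce}
We reduce to Proposition \ref{glob} in three steps.

First, let $\psi_R=\psi(r/R)$. Let $u_{\rm ext}$ solve the wave equation for $g_{\rm ext}$, with the data and source of $u$ multiplied by $1-\psi_R$. Subtract $(1-\psi_R)u_{\rm ext}$ from $u$. By Lemma \ref{ext}(a), the subtracted function satisfies \eqref{main1}. The new data and source are supported in $r\le R$. The commutator $[\Box_g,\psi_R]u_{\rm ext}$ is supported away from $I_{ps}$, and we add it to $F_2$.

Second, for $n\ge0$ let $u_n$ be the forward solution with source $1_{[t_0+n,t_0+n+1]}F_1$. We give $u_0$ the data of $u$, and the others zero data. Subtract $\sum_n\psi((t-t_0-n)/2)u_n$. By energy estimates on bounded time intervals, this sum is bounded in $L^\infty\dot H^1\cap LE^1$, together with its time derivative in $L^\infty L^2$, by $\|\pa u(t_0)\|_{L^2}+\|F_1\|_{L^1L^2}$. The commutators with the cutoffs form the new $F_1$, which obeys the same bound in $\ell^1L^2$. The change in $\cW$ is at most this bound times $C\|F_2\|_{LE^*}$. The data now vanish, and the sources are supported in a fixed region $r\le R_0$.

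Third, extend the sources by zero outside $[t_0,t_1]$. As in \cite{MaS,SRT}, we return to exact Kerr at late times, by replacing $h$ with
\begin{equation}\label{trunc}
\psi\Big(\frac{t-t_1}r\Big)\psi\Big(\frac{t_0-t}r\Big)\psi\Big(\frac r{R'}\Big)h .
\end{equation}
For large $R'$ this does not change $u$ on $[t_0,t_1]$. The new perturbation has compact support and satisfies $(H_k)$ with $C\epsilon$ whenever $h$ satisfies it with $\epsilon$. On $[t_0,t_1]$ the new $\kappa$ is at most a constant times the old one. For later times, $\kappa^2\lesssim\epsilon$, and $\kappa=0$ for $t\ge t_1+C$. So the times $t>t_1$ contribute $O(\epsilon\cY^2)$ to $\cR$, which is absorbed. Proposition \ref{glob} and Lemma \ref{Zlem}(i) finish the proof.\qed

\section{Perturbations that do not decay}

We now assume $(H_N)$. Each pseudodifferential estimate below involves finitely many symbol seminorms, and holds for symbols with only that many bounded derivatives. This determines $N$.

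Let $F\in C_0^\infty(\R^4)$ be supported in $\{r\le R_0,\ 0<t<t_1\}$. Truncate $h$ as in \eqref{trunc}, with $t_0=0$, and put $\vartheta=\psi(t-t_1)$. For $z\in\mathbb C$, let $u=u_z$ be the forward solution of
\begin{equation}\label{zeq}
\Box_gu=z\vartheta\chi\,\pa_tu+F .
\end{equation}
Define
\[
\cD=\|\pa u\|_{L^2_{ps}},\qquad\cX=\|\pa u\|_{L^\infty L^2}+\|u\|_{LE^1}\approx\cY+\cD,
\]
with norms over all $t\in\R$. These are finite by (K2). Proposition \ref{glob} applies with $F_1=0$ and with $F_2$ equal to the right side of \eqref{zeq}. In that case
\begin{equation}\label{Wz}
\cW(t)=-\Re z\int_0^t\!\!\int\vartheta\chi^2|\pa_tu|^2\,dV_g-\Re\int_0^t\!\!\int\chi F\,\overline{\pa_tu}\,dV_g .
\end{equation}

\subsection{The unstable manifold of $g$}
Let $y_\pm(x,\xi')$ be the restrictions of $w_\pm/\tau$ to $\Sigma_K^+$. Near $\Gamma^+$ we have $V_Ky_\pm=\mp\nu_Ky_\pm$, with $\nu_K\ge\nu_0>0$. For small $y_0$, we identify the neighborhood $\{|y_\pm|\le y_0\}$ of $\Gamma^+$ in $\cS$ with $\cN\times[-y_0,y_0]$. Here $\cN=\{y_+=0,\ |y_-|\le y_0\}$, and $y_+$ is the second coordinate. The next lemma is a time-dependent version of the invariant manifold theorem of \cite{HPS}; compare \cite{Hi1} for decaying perturbations.

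\begin{lemma}\label{graph}
If $y_0$ and then $\epsilon$ are small, there is a function $\varphi$ on $\R\times\cN$ with $\|\varphi\|_{C^{N-1}}\lesssim\epsilon$ and
\[
V_g(y_+-\varphi)=-\nu_g\,(y_+-\varphi),\qquad\nu_g\ge\nu_0/2 .
\]
\end{lemma}

\begin{proof}
Write $V_g=\pa_t+\mathsf U(t,\mathsf z,y_+)+\mathsf Y(t,\mathsf z,y_+)\pa_{y_+}$, where $\mathsf z\in\cN$ and $\mathsf U$ is tangent to $\cN$. Up to $O(\epsilon)$ in $C^{N-1}$, the coefficients are $\mathsf U_K$ and $-\nu_Ky_+$.

Put $\mu=\nu_0/(8N)$. At $\Gamma^+$, the backward Kerr flow on $\cN$ contracts $dy_-$, and by (K1) it grows subexponentially on $T\Gamma^+$. So its differential $D_t$ on $T\cN$ grows subexponentially at $\Gamma^+$. For large $S$, equip $\cN$ with the metric $|Y|_*^2=\int_0^Se^{-2\mu t}|D_tY|^2dt$. In this metric $\la\nabla_Y\mathsf U_K,Y\ra_*\ge-\mu|Y|_*^2$ at $\Gamma^+$. If $y_0$ is small, the same holds on $\cN$ with $2\mu$ in place of $\mu$.

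We solve
\begin{equation}\label{HJ}
\pa_t\varphi+\mathsf U(t,\mathsf z,\varphi)\cdot\nabla\varphi=\mathsf Y(t,\mathsf z,\varphi)
\end{equation}
forward in time, starting from $\varphi=0$ at a time before the support of $h$. The field $\mathsf U$ points strictly outward at $\pa\cN$. So backward characteristics stay in $\cN$, and no boundary condition is needed. The smooth solution continues as long as $|\varphi|<y_0$ and $\nabla\varphi$ stays bounded.

Suppose that $\sum_{k<N}|\nabla^k\varphi|\le\sqrt\epsilon$ up to some time. Differentiate \eqref{HJ} covariantly $k$ times, for $0\le k<N$. Along the characteristics,
\[
\frac d{dt}|\nabla^k\varphi|\le\big(-\nu_0+2k\mu+C\sqrt\epsilon\big)|\nabla^k\varphi|+C\epsilon+C\sum_{j<k}|\nabla^j\varphi| .
\]
The first coefficient is at most $-\nu_0/2$. By induction on $k$, we get $|\nabla^k\varphi|\lesssim\epsilon$ uniformly in time. This closes the bootstrap, and \eqref{HJ} then bounds the time derivatives.

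Finally, by \eqref{HJ},
\[
V_g(y_+-\varphi)=\big(\mathsf Y(y_+)-\mathsf Y(\varphi)\big)-\big(\mathsf U(y_+)-\mathsf U(\varphi)\big)\cdot\nabla\varphi=\big(-\nu_K+O(\epsilon)\big)(y_+-\varphi).\qedhere
\]
\end{proof}

\subsection{An estimate with loss of two derivatives}

\begin{prop}\label{loss}
There is $z_0>0$ such that $\cX\lesssim\|F\|_{H^2}$ for all $|z|\le3z_0$ and all sufficiently small $\epsilon$.
\end{prop}

\begin{proof}
\emph{Step 1: the multiplier.} Put
\[
b_0=\lambda_{g_K}^{3/2}\,(y_+-\varphi)\,\psi(y_-^2/y_0^2)\,\psi(y_+^2/y_0^2).
\]
We have $V_g\log\lambda_{g_K}=O(\epsilon)$ on its support, and $V_gy_-^2>0$ where the first cutoff is not constant. By Lemma \ref{graph}, $-V_gb_0^2\ge cb_0^2$ outside the set $\cC=\{|y_-|\le y_0,\ y_0/2\le|y_+|\le y_0\}$. By Lemma \ref{dyn}(c), the points of $\cC$ come from $L$ or from infinity. Apply Lemma \ref{mono} with $k=3$, and add a large multiple of the result to $b_0^2$. This gives a finite sum of squares $s_0\ge b_0^2$ with
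\begin{equation}\label{s0}
-V_gs_0\ge c\,r^{-1-\delta/2}s_0 .
\end{equation}

Multiply $s_0$ by the square of a cutoff to $\{|\tau-\lambda_{g_K}|\le c|\xi'|,\ |\xi'|\ge1\}$. Choose the cutoff equal to $1$ near $\Sigma_g^+$ for $|\xi'|\ge2$. Extend the product to an odd symbol $s$.

We use the Weyl calculus for the metric $\la x\ra^{-2}(dt^2+dx^2)+\la\xi\ra^{-2}d\xi^2$. Let $S^{k,l}$ be the class with weight $\la\xi\ra^k\la x\ra^l$. After extending $g$ smoothly to $r<r_e$, we have $\hp:=\hp_g\in S^{2,0}$ and $s\in S^{3,0}$.

On the half of the support of $s$ near $\Sigma_g^+$, we have $\hp=-e_1(\tau-\lambda_g)$ with $e_1\approx|\xi|$. On $\tau$-independent functions, $H_{\tau-\lambda_g}=V_g$. The remaining terms of $H_{\hp}s$ are of two kinds. Those containing $H_{e_1}$ or a derivative of the cutoff in $\tau$ are $O(r^{-1}|s|^{1/2}|\xi|^{1/2}|\hp|)$. The derivative of the low frequency cutoff contributes $O(r^{-1-\delta})$. By \eqref{s0} and the Cauchy--Schwarz inequality,
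\begin{equation}\label{Hs}
H_{\hp}s\ge c\,r^{-1-\delta/2}|\xi||s|-C\hp^2-Cr^{-1-\delta},\qquad-sH_{\hp}t\ge0 .
\end{equation}

Let $\phi_0$ be a cutoff to a small fixed conic neighborhood of $\Gamma^+$. Define
\[
m_1=|\xi|^2\phi_0\,(y_+-\varphi),\qquad m_2=|\xi|\phi_0\,y_- ,
\]
and extend $m_1$ to an even symbol and $m_2$ to an odd one. Then $m_1^2\lesssim|\xi||s|$.

\emph{Step 2: the commutator estimate.} Let $\zeta(r)$ vanish near $r\le r_e$ and equal $1$ on $I_{ps}$, near the support of $s$, and for large $r$. We claim that, for $|z|$ small,
\begin{equation}\label{West}
\|m_1^w\zeta u\|_{L^2}\lesssim\cX+\|F\|_{H^2}.
\end{equation}

To justify the integrations by parts, we work with $U=e^{-\gamma t}\zeta u$ for $0<\gamma\le1$. By (K2), $U\in H^\infty(\R^4)$. Hardy's inequality in $t$ gives, uniformly in $\gamma$,
\[
\|\la x\ra^{-(1+\delta)/2}\pa U\|_{L^2}+\|\la x\ra^{-2}U\|_{L^2}+\gamma^{1/2}\|\pa U\|_{L^2}+\gamma^{3/2}\|U\|_{L^2}\lesssim\cX .
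\]
Call an operator \emph{negligible} if its symbol lies in $S^{2,-1-\delta}$ and decays rapidly in $x$ for $|\xi|\le\frac14$. Its quadratic form on $U$ is then $O(\cX^2)$.

The conjugated operator is
\[
\mathcal P:=-e^{-\gamma t}\hB_ge^{\gamma t}=(\hp-i\gamma H_{\hp}t+c_\gamma)^w,
\]
where $c_\gamma(t,x)$ is real and differs from a constant by an element of $S^{0,-\delta}$. In the Weyl calculus, commutators and symmetrized products agree with their leading terms up to terms two orders lower. Hence
\begin{equation}\label{id}
2\Im\la\mathcal PU,s^wU\ra=\big\la(H_{\hp}s-2\gamma sH_{\hp}t)^wU,U\big\ra+O(\cX^2).
\end{equation}

By \eqref{zeq},
\[
\mathcal PU=-e^{-\gamma t}\big(\zeta\sqrt{|g|}F+[\hB_g,\zeta]u\big)-z\,m^wU,
\]
where $m\in S^1$ is spatially supported in $I_{ps}$. In \eqref{id}, the term with $F$ contributes $O(\|F\|_{H^2}\cX)$. The commutator with $\zeta$ is supported away from $s$ and contributes $O(\cX^2)$.

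Modulo negligible terms, $s^wm^w$ has symbol $sm+\frac1{2i}\{s,m\}$. Since $\pm s$ is a sum of squares on each half of its support, $|\{s,m\}|\lesssim|s|^{1/2}|\xi|^{3/2}$. So we may move the $z$ term to the right side of \eqref{id}, where it becomes a real symbol $e_z$ supported over $I_{ps}$, with
\[
|e_z|\lesssim|z|\,(|\xi||s|+|\xi|^2).
\]

Let $\pi(\xi)$ equal $1$ for $|\xi|\ge1$ and $0$ for $|\xi|\le\frac12$. By \eqref{Hs}, if $|z|$ and $c$ are small and $C$ is large, then
\[
H_{\hp}s-2\gamma sH_{\hp}t+e_z-cm_1^2+C\pi^2\big(\hp^2+\la x\ra^{-1-\delta}|\xi|^2\big)\ge0 .
\]
This symbol lies in $S^{4,0}$ and vanishes for $|\xi|\le\frac12$. By the Fefferman--Phong inequality, its quadratic form on $U$ is at least
\[
-C\big(\|\la x\ra^{-1}\pa U\|_{L^2}^2+\|\la x\ra^{-2}U\|_{L^2}^2\big)\ge-C\cX^2 .
\]
Moreover,
\[
\la(\pi^2\hp^2)^wU,U\ra\lesssim\|\mathcal PU\|_{L^2}^2+\cX^2\lesssim\|F\|_{L^2}^2+\cX^2,
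\]
and $(m_1^2)^w-(m_1^w)^2$ is negligible. Together with \eqref{id}, this gives $\|m_1^wU\|_{L^2}\lesssim\cX+\|F\|_{H^2}$. Letting $\gamma\to0$ proves \eqref{West}.

\emph{Step 3: the uncertainty principle.} The functions $y_\pm$ differ from $w_\pm/\tau$ by multiples of $G$, and $\{G,w_\pm\}=0$ on $\Gamma^+$. Hence $\{y_+,y_-\}=-2\nu/\tau^2$ on $\Gamma^+$. Since $\varphi=O(\epsilon)$ in $C^1$, it follows that $-\{m_1,m_2\}\gtrsim|\xi|^2$ near $\Gamma$. The symbol $m_2$ is time-independent and vanishes on $\Gamma$. By Lemma \ref{Zlem}(i), (ii) and \eqref{West},
\[
\cD^2\lesssim\|m_1^w\zeta u\|_{L^2}\|m_2^w\zeta u\|_{L^2}+\cY^2\lesssim(\cY+\cD+\|F\|_{H^2})\,\cY .
\]
Thus $\cD\lesssim\cY+\|F\|_{H^2}$. On the other hand $\kappa^2\lesssim\epsilon$, so \eqref{YR} and \eqref{Wz} give
\[
\cY^2\lesssim(\epsilon+|z|)\cD^2+\|F\|_{L^2}\cD+\|F\|_{L^2}^2 .
\]
For small $\epsilon+|z|$, these two bounds imply $\cY+\cD\lesssim\|F\|_{H^2}$.
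\end{proof}

\subsection{The damped equation}
Let $\cX_1(u)$ be the norm $\|\pa u\|_{L^\infty L^2}+\|u\|_{LE^1}$ taken over $t\le t_1$.

\begin{prop}\label{damp}
There is $C_*$ such that, if $|z|\le1$ and $\Re z\ge C_*(\epsilon+|z|^2)$, then
\[
\cX_1(u_z)\lesssim(\Re z)^{-1}\|F\|_{L^2}.
\]
\end{prop}

\begin{proof}
The functions $\kappa$, $\vartheta$ and $F$ all vanish for $t\ge t_1+C$. Let $\cD_1$ be the $L^2_{ps}$ norm of $\pa u$ over $t\le t_1+C$. Since $\Re z>0$, \eqref{Wz} gives $\sup\cW\lesssim\|F\|_{L^2}\cD_1$. The first bound in \eqref{YR} controls $\cY$, and the second then controls the damping term in \eqref{Wz}. Thus
\[
\cY^2+\Re z\,\|\vartheta\chi\pa_tu\|_{L^2}^2\lesssim(\epsilon+|z|^2)\cD_1^2+\|F\|_{L^2}\cD_1+\|F\|_{L^2}^2 .
\]
Since $\tau\ne0$ on $\Gamma$, Lemma \ref{Zlem}(ii) applies with $e=\chi^2\tau^2$. Bounding the times $t_1\le t\le t_1+C$ by the energy, we get
\[
\cD_1^2\lesssim\|\vartheta\chi\pa_tu\|_{L^2}^2+\cY^2 .
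\]
Multiply this by $\Re z$ and combine it with the previous bound. For large $C_*$, the term $(\epsilon+|z|^2)\cD_1^2$ is absorbed. Hence $\cD_1\lesssim(\Re z)^{-1}\|F\|_{L^2}$, and $\cY$ obeys the same bound.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We first show that the forward solution of $\Box_gu=F$ satisfies
\begin{equation}\label{fwd}
\cX_1(u)\le C_\sigma\|F\|_{H^\sigma(\R^4)} .
\end{equation}

Decrease $z_0$ so that $2C_*z_0\le1$ and $3z_0\le1$, and put $\eta=\sigma/8$. On the circle $|z-z_0|=(1-\eta)z_0$ we have
\[
\Re z\ge\frac{|z|^2}{2z_0}+\frac{\eta z_0}2 .
\]
So Proposition \ref{damp} applies on this circle if $C_*\epsilon\le\eta z_0/2$. This is the condition $\epsilon\le c\sigma$. Proposition \ref{loss} applies on the circle $|z-z_0|=2z_0$.

The map $z\mapsto u_z|_{t\le t_1}$ is entire with values in the Banach space normed by $\cX_1$, as one sees from its Duhamel series. The point $z=0$ lies on the intermediate circle $|z-z_0|=z_0$. Hadamard's three circles theorem gives
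\begin{equation}\label{three}
\cX_1(u_0)\le C_\sigma\|F\|_{L^2}^{1-\varsigma}\|F\|_{H^2}^{\varsigma},\qquad\varsigma=\frac{\log\frac1{1-\eta}}{\log\frac2{1-\eta}}\le2\eta=\frac\sigma4 .
\end{equation}

Using differences of compactly supported mollifiers, write $F=\sum_{j\ge0}F^j$ with
\[
\|F^j\|_{H^k}\lesssim2^{j(k-\sigma)}\|F\|_{H^\sigma},\qquad k=0,2 .
\]
The supports grow by at most $1$, so we only need to enlarge $R_0$ and the time interval by $1$. By \eqref{three}, the $j$th solution is bounded by $C_\sigma2^{-j\sigma/2}\|F\|_{H^\sigma}$. Summing over $j$ proves \eqref{fwd}.

It remains to pass to initial data. By Duhamel's formula and a time translation, we may assume that $\Box_gu=0$ for $t\ge t_0=0$. Subtract $(1-\psi_R)u_{\rm ext}$ as in Section \ref{reduce}, and call the difference $u'$. The subtracted function satisfies \eqref{main2} by Lemma \ref{ext}(a). So does $u'$ on $0\le t\le1$, by the energy estimate.

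The function $(1-\psi(t))u'$ is the forward solution for a source $F$ supported in a fixed region $r\le R_0$. We cut off $F$ smoothly after the final time, and extend it across $r=r_e$ by a bounded extension operator. Then
\[
\|F\|_{H^k(\R^4)}\lesssim\|\pa u(0)\|_{H^k},\qquad k=0,1 .
\]
This follows from energy estimates on $[0,1]$ and from Lemma \ref{ext}(a), applied to $u_{\rm ext}$ and to $\pa u_{\rm ext}$. In the latter case, the top order part of $[\Box_{g_{\rm ext}},\pa]$ is small as a map from $LE^1$ to $LE^*$ and is absorbed. The map from the data to $F$ is linear, so by interpolation the bound holds for $k=\sigma$. Now \eqref{fwd} gives \eqref{main2}.\qed

\section{The loss cannot be removed}

We prove Proposition \ref{T3}. In Boyer--Lindquist coordinates, take an equatorial circular null geodesic $r=r_0$, $\theta=\pi/2$, $\phi=\Omega t$ of $g_K$, where $\Omega\ne0$. Its momentum annihilates $\pa_t+\Omega\pa_\phi$ and has no $dr$ or $d\theta$ component. So it is a multiple of $d\phi-\Omega\,dt$.

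Let $\chi_0(r,\theta)$ be a cutoff equal to $1$ near the orbit, with support away from the axis and the horizon. Define
\[
p_g=p_K\pm c\epsilon\,\chi_0\sin(\phi-\Omega t)\,\tau^2 .
\]
For small $c$ this satisfies $(H_N)$. Along the orbit, the added term and its $\xi$ derivatives vanish. Its spacetime differential is $\pm c\epsilon\tau^2(d\phi-\Omega\,dt)$, which is parallel to the momentum. Hence the same curve is a null geodesic of $g$, with momentum still a multiple of $d\phi-\Omega\,dt$.

Hamilton's equations now give $\dot\tau=\pm c\epsilon\Omega\tau^2$, while $\dot t$ is a fixed nonzero multiple of $\tau$. For one choice of sign we therefore have $|\tau(t)|=|\tau(0)|e^{c'\epsilon t}$ with $c'>0$. The energy of the geodesic with respect to a stationary timelike vector field grows at the same rate.

Sbierski \cite{Sb} proved that, on any bounded time interval, the energy of a null geodesic is approximated arbitrarily well by the energy of exact solutions of $\Box_gu=0$ with compactly supported data. Hence no bound $\|\pa u(t)\|_{L^2}\le C\|\pa u(0)\|_{L^2}$ holds uniformly in $t$.\qed

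In this example $\kappa_1^2=O(\epsilon^2)$, while the energy grows at a rate comparable to $\epsilon$. So it also shows that $\kappa_0$ cannot be dropped from \eqref{main1}.

\end{document}
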